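\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\NL}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand{\d}{\,\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Knotted choreographies]{On knotted choreographies of the Newtonian $N$-body problem: Torus knots and the limit of many bodies}
\author{Claude}
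\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that for every sufficiently large $N$, the Newtonian $N$-body problem with equal masses has choreographies of infinitely many knot types. There is a universal constant $R_0$ such that each torus knot $T(p,q)$ with $q\geq R_0p$ is realized for all $N\geq q^2$. For fixed $N$, the proportion of these knots that is missed tends to zero as $N$ grows. The frame of reference is inertial and no computer assistance is used.

In addition, an equation is derived which every $C^{2,\alpha}$-limit of embedded choreographies satisfies as $N\to\infty$, provided that the limit is embedded and regular. The equation has knotted solutions, but it excludes an open and dense set of smooth curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A choreography is a motion of $N$ equal point masses under Newtonian gravity in which the bodies follow one another around a single closed curve at equal time intervals. In space this curve may be knotted, and it is natural to ask which knots occur and for which numbers of bodies.

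The first example beyond the regular polygon was the figure eight, found numerically in \cite{Moore} and constructed in \cite{CM}. Many others have since been obtained by minimizing the action under symmetry constraints (see, for example, \cite{CGMS,FT,Yu}) or by bifurcation from the polygon \cite{CF,GI}. Neither method controls the knot type easily. Two strands of the curve can pass through each other without a collision of bodies, and without further constraints the minimizer is the polygon \cite{BT}. Torus knots were observed numerically in \cite{CDG}. The closest predecessor of our work is \cite{CGLM}, where their existence is singled out as a difficult problem and countable families are obtained for $N=4,5,7,9$ by computer-assisted proofs; see also \cite{ABT} for $N=3$. That method needs a separate computation for each $N$. We are not aware of a published existence proof which covers infinitely many $N$.

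We use units in which the gravitational constant is $1$. A \emph{choreography} with $N$ bodies of mass $m$ is then a $T$-periodic collision-free solution $x:\R\to\R^3$ of
\begin{equation}\label{eq newton}
x''(s)=m\sum_{j=1}^{N-1}G\big(x(s+jT/N)-x(s)\big),\qquad G(z):=\frac{z}{|z|^3}.
\end{equation}
The mass and the period can be changed at will by scaling space and time. We say that a knot is \emph{realized with $N$ bodies} if it is the knot type of a solution which embeds $\R/T\Z$ in $\R^3$.

In this article we treat all large $N$ at once. We find a universal constant $R_0$ such that, for coprime integers $p\geq2$ and $q\geq R_0p$,
\[
\text{the torus knot }T(p,q)\text{ is realized with }N\text{ bodies for every }N\geq q^2.
\]
The same knot is realized with as few as $(q/p)^2$ bodies under an arithmetic condition which is usually satisfied. Consequently, every sufficiently large $N$ realizes a definite proportion of all torus knots, and in particular infinitely many. The precise results are Theorem \ref{theorem main} and Corollary \ref{corollary density}. The constant $R_0$ is not computed, and we do not decide whether every knot is realized.

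For many bodies the force in \eqref{eq newton} is dominated by near neighbors. Up to the factor $mN/T$, it has the form
\[
\log N\,\Big(\frac{x'}{|x'|^3}\Big)'+\text{remainder}.
\]
At constant speed the leading term is a multiple of the curvature vector, and so is the acceleration. Buck \cite{Buck} observed that for this reason most smooth closed curves carry approximate solutions of the $N$-body problem. The leading order thus says nothing about which curves carry exact ones. A continuum limit was studied in \cite{CPS} for the weaker potentials $r^{-\kappa}$, $0<\kappa<1$, for which the logarithm is absent. In Theorem \ref{theorem limit} we derive the limiting equation in the Newtonian case. Corollary \ref{corollary generic} shows that a typical smooth curve is not a $C^{2,\alpha}$-limit of choreographies, while Corollary \ref{corollary knotted limit} provides knotted curves which are.

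The existence proof starts from a curve on a thin torus of revolution. If the bending of the torus is switched off in the action, a helix becomes an exact critical point, and its second variation is positive by the elementary inequality $|\sin k\theta|\leq|k\sin\theta|$. The bending is then restored by a contraction argument. The main difficulty is that $\log N$ may be arbitrarily large compared to the inverse of the small parameter $p/q$. We therefore separate the local logarithmic term from the remainder and treat its coefficient, a tension, as an additional unknown. All remaining estimates are uniform in $N$ and $p$.

Several ingredients are borrowed. The reduction to a delay equation for a single body, posed in a weighted Wiener algebra, is as in \cite{CDG,CGLM}. Comparisons of Fourier modes of the kind that we use for the helix appear for the polygon in \cite{BT,CF}. The splitting of the self-force of a curve into a logarithmic curvature term and a remainder is classical; a version with estimates for $C^{2,\alpha}$-curves, as in Section \ref{section limit}, is proved for dislocations in \cite{FGW}. The additional unknown plays the same role as the pressure in nearly incompressible elasticity.

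After fixing notation in Section \ref{section preliminaries}, we reduce the problem to a system for three periodic functions and the tension in Section \ref{section action}. Section \ref{section asymptotics} contains the uniform estimates, and the knotted choreographies are constructed in Section \ref{section existence}. We pass to the limit $N\to\infty$ in Section \ref{section limit} and list open questions in Section \ref{section discussion}. A counting lemma is proved in Appendix \ref{appendix lattice}.

\section{Notations and Preliminaries}\label{section preliminaries}

{\bf Notation.} The following symbols are used throughout.

\vspace{1ex}
\begin{tabular}{l|l}
$\T$, $\fint$ & the circle $\R/2\pi\Z$ and the mean value over it\\
$f_k$ & $k$-th Fourier coefficient of a function $f$ on $\T$\\
$\tau_hf$, $\delta_hf$ & the translate $f(\cdot+h)$ and the difference $\tau_hf-f$\\
$A_hf$ & the average $\int_0^1\tau_{th}f\d t$, so that $\delta_hf=hA_hf'$\\
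$a\wedge b$ & cross product in $\R^3$\\
$\sinc t$ & the entire function $(\sin t)/t$\\
$T(p,q)$ & torus knot with $p$ turns about the axis and $q$ turns about the core\\
$R$, $L$ & the ratio $q/p$ and its logarithm
\end{tabular}
\vspace{1ex}

The knots $T(p,q)$ with coprime $2\leq p<q$ are non-trivial and pairwise inequivalent \cite[Chapter 3]{Rolfsen}.

{\bf Wiener algebras.} For a function $f$ on $\T$ and $h\in\R$ we set
\[
\|f\|:=\sum_ke^{|k|}|f_k|,\qquad
\|f\|_{-1}:=\sum_k\frac{e^{|k|}|f_k|}{\max\{1,|k|\}},\qquad
\omega_h(f):=\sum_ke^{|k|}\min\{1,|kh|\}|f_k|.
\]
For vector-valued functions we sum over the components. The operators $\tau_h$ and $A_h$ do not increase these quantities, and mode by mode we see that
\begin{equation}\label{eq basic}
\begin{gathered}
\|\delta_hf\|\leq|h|\,\|f'\|,\qquad \|\delta_hf\|_{-1}\leq|h|\,\|f\|,\qquad \|f'\|_{-1}\leq\|f\|,\\
\|\delta_hf\|+\|A_hf-f\|\leq4\,\omega_h(f),\qquad \omega_h(f)\leq|h|\,\|f'\|.
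\end{gathered}
\end{equation}
Moreover $\|fg\|\leq\|f\|\,\|g\|$ and $\omega_h(fg)\leq\omega_h(f)\|g\|+\|f\|\,\omega_h(g)$. Let $\Phi$ be bounded and holomorphic on a polydisc of radius $2r$ about $z_*\in\C^n$. If $z,\tilde z$ are $\C^n$-valued functions with $\|z-z_*\|,\|\tilde z-z_*\|\leq r$, then expanding $\Phi$ in a power series gives
\begin{equation}\label{eq composition}
\|\Phi(z)\|\leq C_\Phi,\qquad \|\Phi(z)-\Phi(\tilde z)\|\leq C_\Phi\|z-\tilde z\|,\qquad \omega_h(\Phi(z))\leq C_\Phi\,\omega_h(z).
\end{equation}

{\bf Further conventions.} Except in Section \ref{section limit}, $c$ and $C$ denote positive universal constants, and $f\asymp g$ means $cg\leq f\leq Cg$. The constant $R_0$ is chosen last and is increased finitely many times. Gradients are taken with respect to the pairing $\fint f\cdot g$. When functions are complexified, $|\xi|^2$ stands for $\xi_1^2+\xi_2^2$. We use the Cauchy estimates for bounded holomorphic maps between Banach spaces without further comment.

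\section{Reduced action and tension}\label{section action}

\subsection{The reduced action}

Fix coprime integers $p\geq2$ and $q$ with $R=q/p\geq R_0$. We assume that $N$ satisfies one of the conditions
\begin{align}
&N\geq q^2,\tag{I}\label{I}\\
&N\geq R^2\quad\text{and}\quad \dist\Big(\frac{jq}N,\Z\Big)+R\,\dist\Big(\frac{jp}N,\Z\Big)\geq\Big(\frac RN\Big)^{3/4}\quad\text{for }j=1,\dots,N-1.\tag{II}\label{II}
\end{align}
If both hold, we work with \eqref{I}. We look for a solution of period $T=2\pi q$ in the form
\begin{equation}\label{eq ansatz}
x(s)=\Big(\big(R+\xi_1(s)\big)\,e^{i(s+\chi(s))/R},\ \xi_2(s)\Big)\in\C\times\R,
\end{equation}
where $\chi$ and $\xi=(\xi_1,\xi_2)$ are $2\pi$-periodic. Set
\[
\Delta:=\frac{2\pi q}N,\qquad \mu:=\frac\Delta p=\frac{2\pi R}N\leq\frac{2\pi}R,\qquad H:=\{j\Delta\:|\:1\leq j\leq N-1\}\subset\R/T\Z.
\]
To a time lag $h\in H$ we associate the numbers $\theta=\theta_h\in(-\pi,\pi]$ and $y=y_h\in(-\pi R,\pi R]$ with
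\[
\theta\equiv h\pmod{2\pi},\qquad y\equiv h\pmod{2\pi R}.
\]
Since $p$ and $q$ are coprime, $(\theta,y)\neq(0,0)$. Note that $H=-H$.

We introduce an artificial parameter $\eta$ and define $S(t):=2R\sin(t/2R)$, $\rho:=1+\eta\xi_1$,
\[
Q:=\rho^2(1+\chi')^2+|\xi'|^2,\qquad D_h^2:=\rho\,(\tau_\theta\rho)\,S(y+\delta_\theta\chi)^2+|\delta_\theta\xi|^2,
\]
and the reduced action
\[
\A_\eta(\chi,\xi):=\fint\Big(\frac Q2+\frac m2\sum_{h\in H}\frac1{D_h}\Big).
\]

\begin{proposition}\label{proposition reduction}
Let $(\chi,\xi)$ be a smooth real critical point of $\A_{1/R}$ with $\rho>0$ and $D_h>0$ for all $h\in H$. Then \eqref{eq ansatz} solves \eqref{eq newton}.
\end{proposition}

\begin{proof}
For $\eta=1/R$ we have $Q=|x'|^2$ and $D_h=|\delta_hx|$. Let $e_r,e_\varphi,e_z$ be the cylindrical frame at $x(s)$. A variation $\phi=(\phi_0,\phi_1,\phi_2)$ of $(\chi,\xi_1,\xi_2)$ moves $x$ by $\dot x=\rho\phi_0e_\varphi+\phi_1e_r+\phi_2e_z$. The shift $s\mapsto s+2\pi$ rotates both $x$ and $\dot x$ by the angle $2\pi/R$, so all scalar products below are $2\pi$-periodic. Integrating by parts and using $H=-H$, we find
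\[
D\A_{1/R}[\phi]=\fint\Big(-x''+m\sum_{h\in H}G(\delta_hx)\Big)\cdot\dot x.
\]
The cylindrical components of the bracket are $2\pi$-periodic, hence they vanish.
\end{proof}

\subsection{The helix}

For $a>0$ let $\xi^0(s):=a(\cos s,\sin s)$. If $\eta=0$ and $(\chi,\xi)=(0,\xi^0)$, then $Q$ and $D_h$ are constant and equal to $V^2$ and $d_h$, where
\[
V:=\sqrt{1+a^2},\qquad d_h:=\sqrt{S(y)^2+4a^2\sin^2(\theta/2)}.
\]
We set
\begin{equation}\label{eq b}
b:=\mu\sum_{h\in H}\frac{2\sin^2(\theta/2)}{d_h^3},\qquad b_*:=\mu\sum_{h\in H}\frac{S(y)^2}{2d_h^3},
\end{equation}
and from now on we choose the mass to be $m:=\mu/b$.

\begin{lemma}\label{lemma helix}
The helix $(0,\xi^0)$ is a critical point of $\A_0$.
\end{lemma}

\begin{proof}
The $\chi$-component of the gradient consists of derivatives and differences of constants. The equation for $\xi$ reads $b\,\xi''=\mu\sum_hd_h^{-3}\delta_\theta\xi$. Since $H=-H$, the right hand side at $\xi^0$ is $\mu\sum_hd_h^{-3}(\cos\theta-1)\,\xi^0=-b\,\xi^0$.
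\end{proof}

The functional $\A_0$ is invariant under translations of $\xi_1$, whereas in general
\begin{equation}\label{eq radial}
D(b\A_\eta)[(0,1,0)]=\eta\fint\Big(b\,\rho\,(1+\chi')^2-\frac\mu4\sum_{h\in H}\frac{(\rho+\tau_\theta\rho)\,S(y+\delta_\theta\chi)^2}{D_h^3}\Big).
\end{equation}
This is the balance between centrifugal force and attraction toward the axis. At the helix and for $\eta=0$, the mean value in \eqref{eq radial} equals $b-b_*$. This term will determine the radius $a$.

\subsection{The tension}

In case \eqref{I} let $H_0:=\{j\Delta\:|\:j\in\Z,\ 0<|j\Delta|\leq1\}$ be the set of near neighbors along the curve. In case \eqref{II} let $H_0:=\emptyset$. We write $H_1:=H\setminus H_0$. On $H_0$ we have $\theta=y=h$, and $\mu\,\#H_0\leq2/p\leq1$. With
\[
\Lambda:=1+\frac\mu2\sum_{h\in H_0}\frac1{|h|}
\]
we split the action as $b\A_\eta=\fint\big(\frac b2Q+\Lambda Q^{-1/2}\big)+\NL$, where
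\[
\NL:=-\fint Q^{-1/2}+\frac\mu2\sum_{h\in H_0}\fint\Big(\frac1{D_h}-\frac{Q^{-1/2}}{|h|}\Big)+\frac\mu2\sum_{h\in H_1}\fint\frac1{D_h}.
\]
For fixed $p,q$, both $b$ and $\Lambda$ diverge like $\log N$. They enter the gradient only through the combination $b-\Lambda Q^{-3/2}$, which we replace by a new unknown $\sigma$. Thus we define $F=(F_0,F_1,F_2)$ and $E$ by
\begin{equation}\label{eq system}
\fint F\cdot\phi:=\fint\frac\sigma2\,DQ[\phi]+D\NL[\phi],\qquad E:=Q^{-3/2}-\frac{b-\sigma}\Lambda.
\end{equation}
Then
\begin{equation}\label{eq equivalence}
\fint F\cdot\phi=D(b\A_\eta)[\phi]+\frac\Lambda2\fint E\,DQ[\phi],
\end{equation}
so $F=0$ and $E=0$ imply that $(\chi,\xi)$ is critical for $\A_\eta$.

The remainder $\NL$ loses a logarithm of a derivative. We account for this by the weight
\[
\ell(k):=1+\mu\sum_{h\in H_0}\frac{\min\{1,|kh|\}}{|h|},\qquad
\|f\|_\ell:=\sum_k\ell(k)e^{|k|}|f_k|=\|f\|+\mu\sum_{h\in H_0}\frac{\omega_h(f)}{|h|}.
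\]
The weight is non-decreasing in $|k|$ and subadditive, with $\ell(1)\leq2$. Furthermore,
\begin{equation}\label{eq weight}
\ell(k)\leq2\Lambda,\qquad \ell(k)\leq2+\mu\sum_{h\in H_0,\ |h|\geq1/|k|}\frac1{|h|}\qquad(k\neq0),
\end{equation}
since at most $2/(|k|\Delta)$ elements of $H_0$ satisfy $|h|<1/|k|$.

We call a triple of functions \emph{reversible} if its first and third components are odd and its second is even. Let $X$ and $Y$ be the spaces of reversible triples with mean zero, normed by $\|u\|_X:=\|u'\|_\ell$ and by $\|\cdot\|_{-1}$ respectively. Let $W$ and $W_\ell$ be the spaces of even functions with the norms $\|\cdot\|$ and $\|\cdot\|_\ell$. We write
\[
u=(\chi,v)\in X,\qquad \xi=\xi^0+v,\qquad \sigma=\sigma^0+\tilde\sigma,\qquad \sigma^0:=b-\Lambda V^{-3},
\]
and collect the unknowns in $w:=(u,\tilde\sigma)\in X\times W$.

The substitution $(\chi,\xi_1,\xi_2)(s)\mapsto(-\chi,\xi_1,-\xi_2)(-s)$ reflects $Q$ and leaves $\A_\eta$ and $\NL$ invariant. Therefore $F$ is reversible and $E$ is even. In particular, only $F_1$ can have a non-zero mean. We set
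\[
\F(w,\eta):=\Big(F-\fint F,\ E\Big)\in Y\times W_\ell,\qquad Z(w,\eta):=\frac1\eta\fint F_1.
\]
By \eqref{eq radial} and \eqref{eq equivalence}, the singularity of $Z$ at $\eta=0$ is removable. Together with Lemma \ref{lemma helix} we obtain
\begin{equation}\label{eq at zero}
\F(0,0)=0,\qquad Z(0,0)=b-b_*.
\end{equation}
It remains to solve $\F=0$ and $Z=0$ at $\eta=1/R$.

\section{Asymptotic expansions}\label{section asymptotics}

\subsection{The lattice sums}

Let $e_h:=|y|+a|\theta|$, so that $d_h\asymp e_h$. The conditions \eqref{I} and \eqref{II} guarantee that the points $(\theta_h,y_h)$, $h\in H_1$, are spread out in the following sense. The proof is given in Appendix \ref{appendix lattice}.

\begin{lemma}\label{lemma counting}
Let $1/L\leq a\leq1/10$. Then
\begin{enumerate}
\item $\mu\sum_{h\in H_1,\,e_h\leq a}e_h^{-1}\leq C$,
\item $\mu\,\#\{h\in H_1\:|\:e_h\leq t\}\leq Ct$ for all $t\geq a$,
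\item $\mu\,\#\{h\in H_1\:|\:y_h\in J,\ |\theta_h|>1\}\geq c|J|$ for all intervals $J\subset(-\pi R,\pi R)$ with $|J|\geq a$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{proposition sums}
For $1/L\leq a\leq1/10$ we have
\begin{equation}\label{eq sums}
\mu\sum_{h\in H_1}\frac1{d_h}\leq CL,\qquad |\sigma^0|\leq\frac C{a^2},\qquad cL-\frac C{a^2}\leq b_*-b\leq CL-\frac c{a^2}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from (1) and from (2), summed over the $O(L)$ dyadic ranges of $e_h$ between $a$ and $CR$.

Since $S(y)^2\leq d_h^2$, the contribution of $H_1$ to $b_*$ is at most $CL$. It is at least $cL$, as we see by applying (3) to the dyadic intervals between $1$ and $R$, on which $S(y)\asymp d_h\asymp y$.

For the contribution of $H_1$ to $b$, we bound the summands by $Ca^{-2}e_h^{-1}$ if $e_h\leq a$ and by $Ce_h^{-3}$ otherwise. By (1) and (2) the sum is at most $Ca^{-2}$. By (3) with $J=[0,a]$ it is at least $ca^{-2}$.

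Finally, for $h\in H_0$ the summands in both sums \eqref{eq b} equal $(2V^3|h|)^{-1}+O(1)$. Thus $H_0$ contributes $(\Lambda-1)V^{-3}+O(1)$ to each of $b$ and $b_*$. These terms cancel in $\sigma^0$ and in $b_*-b$ up to a bounded error.
\end{proof}

In view of \eqref{eq sums}, there are universal constants $0<c_1<C_1$ such that for $a_-:=c_1L^{-1/2}$ and $a_+:=C_1L^{-1/2}$
\begin{equation}\label{eq signs}
b-b_*\geq2\quad\text{at }a=a_-,\qquad\qquad b-b_*\leq-2\quad\text{at }a=a_+.
\end{equation}
We assume from now on that $a\in[a_-,a_+]$. In particular, $a$ is small and $a^{-2}\asymp L$.

\subsection{The nonlinear terms}

\begin{proposition}\label{proposition bound}
There is a universal $\kappa>0$ such that $F$, $E$ and $Z$ are holomorphic for complex $w$ and $\eta$ with $\|w\|_{X\times W}<\kappa a$ and $|\eta|<\kappa$. On this set,
\[
\|F\|_{-1}+\|E\|_\ell+|Z|\leq CL^{3/2}.
\]
\end{proposition}

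\begin{proof}
{\bf Step 1. Distant bodies.} Let $h\in H$. By \eqref{eq basic} we have $\|\delta_\theta u\|\leq\kappa a|\theta|\leq C\kappa d_h$ and $\|\delta_\theta\xi^0\|\leq Cd_h$. All derivatives of $S$ of positive order are bounded by $1$ on $\R$, so
\[
\|S(y+\delta_\theta\chi)-S(y)\|\leq C\kappa d_h,\qquad \|S'(y+\delta_\theta\chi)\|\leq C.
\]
Also $\|\rho-1\|\leq C\kappa$. As $|\delta_\theta\xi^0|^2=4a^2\sin^2(\theta/2)$, we conclude for small $\kappa$ that
\begin{equation}\label{eq distance}
\|D_h^2-d_h^2\|\leq\tfrac12d_h^2,\qquad\text{and hence}\qquad\|D_h^{-3}\|\leq Cd_h^{-3}.
\end{equation}
Evaluating $S$ and $S'$ at $y+\delta_\theta\chi$, the variation of $\fint D_h^{-1}$ in the direction $\phi$ is
\[
-\fint D_h^{-3}\Big[\rho(\tau_\theta\rho)SS'\,\delta_\theta\phi_0+\delta_\theta\xi\cdot\delta_\theta(\phi_1,\phi_2)+\frac\eta2S^2\big(\phi_1\tau_\theta\rho+\rho\,\tau_\theta\phi_1\big)\Big].
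\]
The adjoint of $\delta_\theta$ is $\delta_{-\theta}$. By \eqref{eq basic}, the $\|\cdot\|_{-1}$-norm of the gradient is at most $Cd_h^{-3}(d_h|\theta|+d_h^2)\leq C/(ad_h)$. Using \eqref{eq sums}, the sum over $H_1$ contributes at most $CL/a\leq CL^{3/2}$ to $\|F\|_{-1}$.

{\bf Step 2. Near neighbors.} The function
\[
\Phi(z):=\Big(z_4z_5(1+z_1)^2\sinc^2\big(z_6(1+z_1)/2\big)+z_2^2+z_3^2\Big)^{-1/2}
\]
is holomorphic near $z_*=(0,0,0,1,1,0)$. For $h\in H_0\cup\{0\}$ let
\[
z^h:=\big(A_h\chi',\ A_h\xi_1',\ A_h\xi_2',\ \rho,\ \tau_h\rho,\ h/R\big).
\]
Then $D_h^{-1}=|h|^{-1}\Phi(z^h)$ on $H_0$ and $Q^{-1/2}=\Phi(z^0)$. Since $\|z^h-z_*\|\leq C(a+1/R)$, we may apply \eqref{eq composition} to $\Phi$, to $\Phi^3$ and to the partial derivatives $\Phi_i$. The gradient of $\fint\Phi(z^h)$ is
\[
\Big(-\big(A_{-h}\Phi_1\big)',\ \ -\big(A_{-h}\Phi_2\big)'+\eta\big(\Phi_4+\tau_{-h}\Phi_5\big),\ \ -\big(A_{-h}\Phi_3\big)'\Big),\qquad \Phi_i=\Phi_i(z^h).
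\]
By \eqref{eq basic}, both $\|z^h-z^0\|$ and $\omega_h(z^0)$ are bounded by $C(\omega_h(u')+|h|)$. If $P$ is any of the operators $\mathrm{id}$, $A_{-h}$, $\tau_{-h}$, it follows that
\[
\|P\Phi_i(z^h)-\Phi_i(z^0)\|\leq\|\Phi_i(z^h)-\Phi_i(z^0)\|+4\,\omega_h(\Phi_i(z^0))\leq C\big(\omega_h(u')+|h|\big).
\]
Thus the sum over $H_0$ contributes at most
\begin{equation}\label{eq near}
C\mu\sum_{h\in H_0}\frac{\omega_h(u')+|h|}{|h|}\leq C\big(\|u\|_X+1\big)\leq C
\end{equation}
to $\|F\|_{-1}$. The gradient of $\fint Q^{-1/2}$ is bounded by $C$ as well.

{\bf Step 3. The local terms.} The part of $F$ which contains $\sigma$ is
\[
\Big(-\big(\sigma\rho^2(1+\chi')\big)',\ \ -(\sigma\xi_1')'+\eta\sigma\rho(1+\chi')^2,\ \ -(\sigma\xi_2')'\Big).
\]
Its $\|\cdot\|_{-1}$-norm is at most $C\|\sigma\|\leq CL$ by \eqref{eq sums}. Next, $E=\Phi(z^0)^3-V^{-3}+\tilde\sigma/\Lambda$. Here $\|\Phi(z^0)^3\|_\ell\leq C$ by \eqref{eq composition} and \eqref{eq near}, and $\|\tilde\sigma/\Lambda\|_\ell\leq2\|\tilde\sigma\|$ by \eqref{eq weight}.

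All terms are finite sums of convergent power series, and hence holomorphic. The bound for $Z$ follows from $|\eta Z|\leq\|F\|_{-1}$ and the Schwarz lemma.
\end{proof}

\subsection{The second variation}

Let $M$ be the Hessian of $b\A_0$ at the helix. Since $SS'(y)=R\sin(y/R)$, for real $u=(\chi,v)$ we have
\begin{equation}\label{eq hessian}
\fint Mu\cdot u=\fint\Big(b|u'|^2-\frac\mu2\sum_{h\in H}\frac{\cos(y/R)(\delta_\theta\chi)^2+|\delta_\theta v|^2}{d_h^3}+\frac{3\mu}2\sum_{h\in H}\frac{(J_hu)^2}{d_h^5}\Big),
\end{equation}
where $J_hu:=R\sin(y/R)\,\delta_\theta\chi+\delta_\theta\xi^0\cdot\delta_\theta v$.

\begin{proposition}\label{proposition hessian}
The operator $M:X\to Y$ is an isomorphism, and $\|M^{-1}\|\leq CL$.
\end{proposition}

\begin{proof}
Let $H_*:=\{h\in H_1\:|\:2\leq y\leq3,\ |\theta|>1\}$. By Lemma \ref{lemma counting}, $\mu\,\#H_*\asymp1$, and on $H_*$ the quantities $d_h$, $R\sin(y/R)$ and $|\sin(\theta/2)|$ are all comparable to $1$. Using $\cos(y/R)\leq1$ and the definition of $b$, we deduce from \eqref{eq hessian} that
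\begin{equation}\label{eq lower}
\fint Mu\cdot u\geq\sum_k\lambda_k|u_k|^2+c\,\mathcal S(u),
\end{equation}
where
\[
\lambda_k:=2\mu\sum_{h\in H}\frac{k^2\sin^2(\theta/2)-\sin^2(k\theta/2)}{d_h^3},\qquad \mathcal S(u):=\mu\sum_{h\in H_*}\fint(J_hu)^2.
\]
Every summand of $\lambda_k$ is non-negative.

{\bf Step 1. The modes $|k|\geq2$.} We claim that
\[
|\sin(k\theta/2)|\leq\cos(1/4)\,|k\sin(\theta/2)|\qquad\text{if }1/|k|\leq|\theta|\leq\pi.
\]
Indeed, let $t:=|k\theta|/2\geq1/2$. If $t\geq2$, then $|k\sin(\theta/2)|\geq4/\pi$, and $\pi/4<\cos(1/4)$. If $t\leq2$, then $|k|\sin(t/|k|)\geq2\sin(t/2)$, while $\sin t=2\sin(t/2)\cos(t/2)$. This proves the claim. Keeping only the terms of $\lambda_k$ with $h\in H_*$, or with $h\in H_0$ and $|h|\geq1/|k|$, we obtain from \eqref{eq weight} that $\lambda_k\geq c\,k^2\ell(k)$.

{\bf Step 2. The modes $|k|=1$.} We identify the values of $v$ with complex numbers and write $u=u^\flat+u^\sharp$, where $u^\flat$ contains the modes $|k|=1$. By reversibility, $u^\flat=(\gamma\sin s,\ \alpha e^{is}+\beta e^{-is})$ with real $\alpha,\beta,\gamma$. We compute
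\[
J_hu^\flat=2\gamma R\sin(y/R)\sin(\theta/2)\cos(s+\theta/2)+4a\sin^2(\theta/2)\big(\alpha-\beta\cos(2s+\theta)\big).
\]
The three terms are orthogonal in $L^2(\T)$, so $\mathcal S(u^\flat)\geq ca^2\fint|u^\flat|^2$. On the other hand,
\[
\mathcal S(u^\flat)\leq2\mathcal S(u)+2\mathcal S(u^\sharp)\leq2\mathcal S(u)+C\fint|u^\sharp|^2.
\]
Together with \eqref{eq lower} and Step 1, this gives
\begin{equation}\label{eq coercive}
\fint Mu\cdot u\geq ca^2\sum_kk^2\ell(k)|u_k|^2.
\end{equation}

{\bf Step 3. Passage to the norms of $X$ and $Y$.} For $n\geq0$ let $X_n$ be the real span of the triples
\[
(\sin ns,0),\qquad(0,e^{i(1+n)s}),\qquad(0,e^{i(1-n)s}),
\]
with constant triples omitted. These spaces are mutually orthogonal and span the reversible trigonometric polynomials of mean zero. For $u\in X_n$, the function $J_hu$ contains only the frequencies $\pm n$. Hence \eqref{eq hessian} shows that $M$ maps $X_n$ into itself.

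The space $X_n$ has dimension at most three. Its frequencies satisfy $k\neq0$ and $n-1\leq|k|\leq n+1$, so on $X_n$ each of the weights $e^{|k|}$, $|k|$, $\ell(k)$ varies by a bounded factor. Thus \eqref{eq coercive} yields $\|u\|_X\leq Ca^{-2}\|Mu\|_{-1}$ on $X_n$. The norms of $X$ and $Y$ are uniformly equivalent to the sums of the norms of the components in the spaces $X_n$. Since $M$ is bounded for fixed $N$, the result follows.
\end{proof}

The norm of $M$ itself is not uniform in $N$. The tension allows us to avoid it.

\begin{proposition}\label{proposition inverse}
The derivative $\mathcal L:=D_w\F(0,0):X\times W\to Y\times W_\ell$ is an isomorphism, and $\|\mathcal L^{-1}\|\leq CL^6$.
\end{proposition}

\begin{proof}
At $\eta=0$ the mean of $F$ vanishes identically. Let $K:=D_uF(0,0)$, so that $\|K\|_{X\to Y}\leq CL^2$ by Proposition \ref{proposition bound}. Define
\[
Bu:=\chi'+(\xi^0)'\cdot v',\qquad B^*\tilde\sigma:=\big(-\tilde\sigma',\,-(\tilde\sigma\,(\xi^0)')'\big).
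\]
The equation $\mathcal L(u,\tilde\sigma)=(f,g)$ reads
\[
Ku+B^*\tilde\sigma=f,\qquad -3V^{-5}Bu+\tilde\sigma/\Lambda=g.
\]
By \eqref{eq equivalence} we have $M=K+3\Lambda V^{-5}B^*B$. In particular, $\mathcal L$ is injective.

The operator $B$ has a right inverse of norm at most $C/a$ from $W_\ell$ to $X$, given by $\chi=\int_0^s(g-\fint g)$ and $v=a^{-2}(\fint g)\,\xi^0$. So there is $u^1$ with $-3V^{-5}Bu^1=g$ and $\|u^1\|_X\leq CL^{1/2}\|g\|_\ell$. A solution of the system is
\[
u:=u^1+u^2,\qquad u^2:=M^{-1}(f-Ku^1),\qquad \tilde\sigma:=3\Lambda V^{-5}Bu^2,
\]
and Proposition \ref{proposition hessian} gives $\|u\|_X\leq CL^{7/2}(\|f\|_{-1}+\|g\|_\ell)$.

To estimate $\tilde\sigma$ we use the first equation. We have $\|\tilde\sigma-\fint\tilde\sigma\|=\|\tilde\sigma'\|_{-1}$ and $a^2\fint\tilde\sigma=\fint B^*\tilde\sigma\cdot(0,\xi^0)$. Therefore
\[
\|\tilde\sigma\|\leq\frac Ca\|B^*\tilde\sigma\|_{-1}=\frac Ca\|f-Ku\|_{-1}\leq CL^6\big(\|f\|_{-1}+\|g\|_\ell\big).\qedhere
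\]
\end{proof}

\section{Existence of knotted choreographies}\label{section existence}

We can now prove the main result.

\begin{theorem}\label{theorem main}
There is a universal constant $R_0$ with the following property. Let $p\geq2$ and $q\geq R_0p$ be coprime, and let $N$ satisfy \eqref{I} or \eqref{II}. Then $T(p,q)$ and its mirror image are realized with $N$ bodies.

More precisely, there is an embedded solution of \eqref{eq newton} of the form \eqref{eq ansatz} with
\[
a\asymp(\log R)^{-1/2},\qquad \|(\chi,\xi-\xi^0)\|_X\leq\frac{(\log R)^8}R.
\]
\end{theorem}

\begin{proof}
{\bf Step 1. Solution for fixed radius.} By Proposition \ref{proposition bound}, on the set where $\|w\|\leq\kappa a/2$ and $|\eta|\leq\kappa/2$ we have $\|\partial_\eta\F\|\leq CL^{3/2}$, and the second derivatives of $\F$ are bounded by $CL^{5/2}$. Let $r:=L^8/R$ and consider
\[
\mathcal T(w):=w-\mathcal L^{-1}\F(w,1/R)
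\]
on the closed ball of radius $r$ in the real space $X\times W$. By \eqref{eq at zero} and Proposition \ref{proposition inverse},
\[
\|\mathcal T(0)\|\leq\frac{CL^{15/2}}R\leq\frac r2,\qquad \|D\mathcal T\|\leq CL^{17/2}\Big(r+\frac1R\Big)\leq\frac12,
\]
if $R_0$ is large. Thus $\mathcal T$ has a unique fixed point $w_a$ in the ball, and $\F(w_a,1/R)=0$. The spaces do not depend on $a$, and $\mathcal T$ depends continuously on $a$. Hence so does $w_a$.

{\bf Step 2. Choice of the radius.} Again by Proposition \ref{proposition bound} and \eqref{eq at zero},
\[
\big|Z(w_a,1/R)-(b-b_*)\big|\leq CL^2\Big(r+\frac1R\Big)\leq1.
\]
In view of \eqref{eq signs}, the continuous function $a\mapsto Z(w_a,1/R)$ has a zero in $[a_-,a_+]$. For this radius, $F=0$ and $E=0$. By \eqref{eq equivalence}, the pair $(\chi,\xi)$ is a critical point of $\A_{1/R}$. It is real analytic, $\rho>0$, and $D_h>0$ by \eqref{eq distance}. Proposition \ref{proposition reduction} provides a solution $x$ of \eqref{eq newton}.

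{\bf Step 3. The knot type.} We have $|v|+|v'|\leq2r$, which is small compared to $a$. For $t\in[0,1]$, the plane curve $\xi^t:=\xi^0+tv$ therefore winds once around the origin with strictly increasing argument, and it stays in the disc of radius $2a<R$. Consequently the maps
\[
\Psi_t:\T\times\T\to\R^3,\qquad \Psi_t(s,\vartheta):=\Big(\big(R+\xi^t_1(s)\big)e^{i(\vartheta+t\chi(s)/R)},\ \xi^t_2(s)\Big)
\]
form an isotopy of embeddings which starts at a round torus of revolution. Since $x(s)=\Psi_1(s,ps/q)$ and $p,q$ are coprime, $x$ embeds $\R/2\pi q\Z$ and has the knot type $T(p,q)$. A reflection of $\R^3$ gives the mirror image.
\end{proof}

For fixed $N$, condition \eqref{I} covers only finitely many knots. Condition \eqref{II} covers most of the others.

\begin{corollary}\label{corollary density}
Let $\mathcal K(n)$ be the set of coprime pairs with $p\geq2$ and $R_0p\leq q\leq n$. For every $N\geq2$,
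\[
\limsup_{n\to\infty}\frac{\#\{(p,q)\in\mathcal K(n)\:|\:T(p,q)\text{ is not realized with }N\text{ bodies}\}}{\#\mathcal K(n)}\leq C\,\frac{\log N}{N^{1/8}}.
\]
In particular, there is $N_0$ such that for every $N\geq N_0$ infinitely many knot types are realized with $N$ bodies.
\end{corollary}

\begin{proof}
Since coprime pairs have density $6/\pi^2$ in every sector, $\#\mathcal K(n)\geq cn^2$ for large $n$. At most $n^2N^{-1/4}$ pairs have $R>N^{1/4}$.

Assume that $R\leq N^{1/4}$ and that \eqref{II} fails for some $j$. Then $(jq,jp)\equiv(k_1,k_2)$ modulo $N$ with $|k_1|,|k_2|\leq k_*:=N^{7/16}$. As $p$ and $q$ are coprime, $(k_1,k_2)\neq(0,0)$. It follows that
\[
k_1p\equiv k_2q\pmod N.
\]
For given $(k_1,k_2)$, this congruence holds for the fraction $\gcd(k_1,k_2,N)/N$ of all residue pairs $(p,q)$. At most $8(k_*/g)^2$ pairs $(k_1,k_2)$ have greatest common divisor $g$. So the pairs $(p,q)$ in question have upper density at most
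\[
\frac1N\sum_{g\leq k_*}8g\Big(\frac{k_*}g\Big)^2\leq C\,\frac{\log N}{N^{1/8}}.
\]
Theorem \ref{theorem main} applies to all remaining pairs.
\end{proof}

\section{Convergence as $N\to\infty$}\label{section limit}

In this section we normalize the period to $2\pi$ and fix $0<\alpha<1$. Constants may depend on the limit curve. For a regular embedded curve $x\in C^{2,\alpha}(\T;\R^3)$ and $0<h\leq\pi$, define
\[
k_x(h):=G(\delta_hx)+G(\delta_{-h}x)-\frac1h\,G(x')',\qquad P_x:=\int_0^\pi k_x(h)\d h.
\]
Both are functions on $\T$. The field $P_x$ is the finite part of the attraction of the curve on itself, and we show below that the integral converges.

\begin{theorem}\label{theorem limit}
Let $x_n$ be choreographies with $N_n\to\infty$ bodies of mass $m_n$. Assume that $x_n\to\gamma$ in $C^{2,\alpha}(\T;\R^3)$, where $\gamma$ is regular and embedded. Then $|\gamma'|$ is constant,
\[
m_nN_n\log N_n\to2\pi|\gamma'|^3,
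\]
and there is a scalar function $\sigma\in C^1(\T)$ such that
\begin{equation}\label{eq limit}
(\sigma\gamma')'=P_\gamma.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1. Expansion of the force.} For all $x$ in a $C^{2,\alpha}$-neighborhood of $\gamma$ we have $|A_hx'|\geq c$ for $0\leq h\leq\pi$. Since $\delta_{-h}x=-\tau_{-h}\delta_hx$ and $G(\delta_hx)=h^{-2}G(A_hx')$,
\[
G(\delta_hx)+G(\delta_{-h}x)=\frac1h\,A_{-h}\big(DG(A_hx')\,A_hx''\big).
\]
It follows that $|k_x(h)|\leq Ch^{\alpha-1}$, uniformly in that neighborhood.

Let $\Delta_n:=2\pi/N_n$ and $\Lambda_n:=\sum_{1\leq j<N_n/2}1/j$. Pairing the bodies $j$ and $N_n-j$ in \eqref{eq newton}, we obtain
\[
(\sigma_nx_n')'=\Delta_n\sum_{1\leq j<N_n/2}k_{x_n}(j\Delta_n)+O(\Delta_n),\qquad \sigma_n:=\frac{\Delta_n}{m_n}-\frac{\Lambda_n}{|x_n'|^3}.
\]
The error term accounts for the body $j=N_n/2$ when $N_n$ is even. The terms with $j\Delta_n\leq h_0$ contribute at most $Ch_0^\alpha$, and $k_{x_n}\to k_\gamma$ uniformly for $h\geq h_0$. Hence $(\sigma_nx_n')'\to P_\gamma$ uniformly.

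{\bf Step 2. Compactness of the tension.} Since $\gamma$ is closed and regular, there are $s_1,s_2$ for which $\gamma'(s_1)$ and $\gamma'(s_2)$ are linearly independent. By Step 1, $\sigma_n(s_1)x_n'(s_1)-\sigma_n(s_2)x_n'(s_2)$ is bounded. So $\sigma_n(s_1)$ is bounded, and therefore $\sigma_n$ is uniformly bounded. This gives
\[
|x_n'|^{-3}=\frac{\Delta_n}{m_n\Lambda_n}+O\Big(\frac1{\Lambda_n}\Big),
\]
which proves the claims about $|\gamma'|$ and $m_n$. Along a subsequence, $\sigma_nx_n'$ converges in $C^1$. The limit has the form $\sigma\gamma'$ with $\sigma\in C^1$, and \eqref{eq limit} follows.
\end{proof}

\begin{remark}
Formally, \eqref{eq limit} is the Euler-Lagrange equation of the renormalized Coulomb energy of O'Hara \cite{OHara} among inextensible curves, with $\sigma$ as the multiplier. We do not use this interpretation.
\end{remark}

\begin{corollary}\label{corollary generic}
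There is an open and dense set of $C^\infty$-embeddings $\T\to\R^3$, no parametrization of which is a limit as in Theorem \ref{theorem limit}.
\end{corollary}

\begin{proof}
Let $\mathbf t_z$ and $\mathbf k_z$ be the unit tangent and the curvature vector of $\gamma$ at a point $z$ of the curve, and set
\[
\beta_\gamma(z):=\int_\gamma f(\zeta)\d\mathcal H^1(\zeta),\qquad f(\zeta):=(\mathbf t_z\wedge\mathbf k_z)\cdot G(\zeta-z).
\]
The integrand is $O(|\zeta-z|^{\alpha-1})$, locally uniformly with respect to $\gamma\in C^{2,\alpha}$. So $\beta_\gamma$ is well defined and depends continuously on $\gamma$. If $|\gamma'|$ is constant and \eqref{eq limit} holds, the scalar product of \eqref{eq limit} with $\gamma'\wedge\gamma''$ shows that $\beta_\gamma\equiv0$. The condition $\beta_\gamma\not\equiv0$ is open, and it remains to prove that it is dense.

Choose $z$ with $\mathbf k_z\neq0$ and perturb $\gamma$ only away from $z$. The function $f$ vanishes only on a plane, so after a small perturbation we may assume that $f\neq0$ on some arc. Let $\psi\not\equiv0$ be a smooth function supported in this arc, let $\nu$ be a unit normal field along it, and set $\phi:=\psi\sin(ks)\,\nu$. Then
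\[
\frac{\mathrm d^2}{\mathrm dt^2}\bigg|_{t=0}\beta_{\gamma+t\phi}(z)=k^2\int\frac{f(\gamma)\,\psi^2\cos^2(ks)}{|\gamma'|}\d s+O(k),
\]
which is non-zero for large $k$. Hence $\beta_{\gamma+t\phi}(z)\neq0$ for all small $t\neq0$.
\end{proof}

\begin{corollary}\label{corollary knotted limit}
Let $p\geq2$ and $q\geq R_0p$ be coprime. There is a smooth knot of type $T(p,q)$ which solves \eqref{eq limit} and is a $C^\infty$-limit of choreographies with $N\to\infty$.
\end{corollary}

\begin{proof}
Take the solutions of Theorem \ref{theorem main} for $N\geq q^2$ and rescale time by the factor $q$. The radii lie in $[a_-,a_+]$, and the Fourier coefficients of $u$ decay exponentially, uniformly in $N$. So a subsequence converges in $C^\infty$. The limit satisfies the bounds used in Step 3 of the proof of Theorem \ref{theorem main}, and hence it is a regular embedded curve of type $T(p,q)$. Theorem \ref{theorem limit} applies.
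\end{proof}

\section{Discussion of Results}\label{section discussion}

Our results establish the existence of knotted choreographies for all but finitely many numbers of bodies. The following questions are not answered here.

\begin{itemize}
\item The constants $R_0$ and $N_0$ are effective in principle, but the proof would give very large values. Theorem \ref{theorem main} therefore does not contain the examples with few bodies in \cite{CGLM}, such as the trefoil. For moderate ratios $q/p$ the torus is no longer thin, and a non-perturbative argument seems necessary.

\item All knots obtained here are torus knots. This is a consequence of the rotational symmetry in \eqref{eq ansatz} and of the fact that $\xi$ is a simple curve. We do not know whether every knot type is realized by a solution of \eqref{eq newton}.

\item Theorem \ref{theorem limit} gives a necessary condition. We expect that every solution of \eqref{eq limit} which is non-degenerate modulo symmetries is a limit of choreographies, but we have not proved this. The theorem also assumes convergence in $C^{2,\alpha}$. It does not exclude sequences which converge only in a weaker sense and develop oscillations or self-contact.

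\item The second variation \eqref{eq hessian} is positive only within our symmetry class. This gives no information about the dynamical stability of the solutions.
\end{itemize}

\appendix

\section{On the distribution of the time lags}\label{appendix lattice}

\begin{proof}[Proof of Lemma \ref{lemma counting}]
It suffices to prove (3) for intervals of length $a$. We treat the two conditions separately.

{\bf Step 1. Condition \eqref{I}.} Here $p\Delta\leq2\pi/R\leq a$. Every $h\in\R/T\Z$ can be written uniquely as $y+2\pi Rl'$ with $y\in(-\pi R,\pi R]$ and $l'\in\Z/p\Z$, and then $\theta\equiv y+2\pi ql'/p$. Since $q$ is invertible modulo $p$, the set $H\cup\{0\}$ splits into $p$ classes, indexed by the integers $l\in(-p/2,p/2]$, on which
\[
\theta\equiv y+2\pi l/p\pmod{2\pi}.
\]
Within each class, $y$ runs through all the terms in $(-\pi R,\pi R]$ of an arithmetic progression with difference $\Delta$. The elements of the class $l=0$ with $|y|\leq1$ are exactly those of $H_0\cup\{0\}$.

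For $t\geq\Delta$, each class has at most $3t/\Delta$ elements with $|y|\leq t$. Since $\mu=\Delta/p$, this proves (2).

Let $t\leq a$ and let $h\in H_1$ satisfy $e_h\leq t$. Then $l\neq0$ and $2\pi|l|/p\leq|y|+|\theta|\leq t/a$. There are at most $Cpt/a$ such classes, and if there is one, then $t\geq a/p\geq\Delta$. Thus
\begin{equation}\label{eq quadratic}
\mu\,\#\{h\in H_1\:|\:e_h\leq t\}\leq Ct^2/a,
\end{equation}
and (1) follows by summing over dyadic values of $t$.

For (3), let $y_0\in J$. At least $\lfloor p/2\rfloor\geq p/3$ of the angles $y_0+2\pi l/p$ have distance at least $\pi/2$ from $2\pi\Z$. In each of these classes, $|\theta|>1$ whenever $y\in J$, and there are at least $a/\Delta-1\geq a/(2\Delta)$ such elements.

{\bf Step 2. Condition \eqref{II}.} Together with the origin, the points $(\theta_h,y_h)$ are the $N$ points of the torus $\R/2\pi\Z\times\R/2\pi R\Z$ which come from the lattice generated by $(\Delta,\Delta)$, $(2\pi,0)$ and $(0,2\pi R)$. This lattice has covolume $2\pi\mu$. We use the norm $|\theta|+|y|$, in which by \eqref{II} all non-zero lattice vectors have length at least $\mu^{3/4}$. A Gauss-reduced basis $g_1,g_2$ encloses an angle between $\pi/3$ and $2\pi/3$, so $|g_1|\,|g_2|\asymp\mu$ and
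\[
\mu^{3/4}\leq|g_1|,|g_2|\leq C\mu^{1/4}.
\]
The torus is therefore tiled by parallelograms of area $2\pi\mu$ and diameter at most $\varepsilon:=C\mu^{1/4}$, one attached to each point. As $\mu\leq2\pi e^{-L}$, we have $\varepsilon\leq a/10$. Comparing the number of points in a set with the area of the set enlarged or shrunk by $\varepsilon$ proves (2) and (3). It also proves \eqref{eq quadratic} for $\varepsilon\leq t\leq a$.

It remains to estimate the part of the sum in (1) with $e_h\leq\varepsilon$. These points satisfy $|\theta|+|y|\leq\varepsilon/a$, and $e_h\geq a(|\theta|+|y|)$. For $t\geq\mu^{3/4}$, the number of lattice vectors of length at most $t$ is bounded by $C(t^2/\mu+t/\mu^{3/4})$. Summing over dyadic $t$ between $\mu^{3/4}$ and $\varepsilon/a$, we find
\[
\mu\sum_{e_h\leq\varepsilon}\frac1{e_h}\leq\frac Ca\Big(\frac\varepsilon a+\mu^{1/4}\log\frac1\mu\Big)\leq1
\]
for large $R_0$.
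\end{proof}

\end{document}
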